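\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\OCT}{\textsc{Odd Cycle Transversal}}

\title{Subcubic Sparsification for Odd Cycle Transversal\\ Using Low-Degree Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many bits an instance of \OCT{} with solution size $k$ needs after polynomial-time preprocessing. The matroid method of Kratsch and Wahlstr\"om gives a randomized compression to $\Ot(k^3)$ bits. Deterministic compression to $O(k^{2-\varepsilon})$ bits is impossible unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. We show that the cubic bound is not optimal, by giving a randomized kernel with $\Ot(k^{8/3})$ vertices and edges. It rests on a result about arbitrary undirected graphs: upper bounds on the vertex cuts between $t$ terminals can be verified by a circuit of size $\Ot(t^{8/3})$ that never accepts a false bound. The circuit does not store the edges of dense subgraphs. We replace these edges by short linear equations, and keep only a basis of the equations.
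\end{abstract}

\section{Introduction}

A kernelization shrinks an instance of a hard problem in polynomial time, to a size that depends only on a parameter. Once a polynomial kernel is known, the next task is to find the smallest possible degree of the polynomial. For \textsc{Vertex Cover} and \textsc{Feedback Vertex Set} this degree is two, under standard assumptions~\cite{DvM}. For the third classic vertex-deletion problem, which asks to make a graph bipartite, it is unknown.

Kratsch and Wahlstr\"om~\cite{KW14} obtained the first polynomial kernel for \OCT. They reduce the problem to a family of minimum-cut computations among $t$ terminals, where $t$ is twice the size of an approximate solution. They then store all these cut values as ranks of submatrices of one random matrix. The matrix has $O(t^2)$ entries. Each entry takes about $t$ bits, because exponentially many minors must be protected from vanishing by accident. One can take $t=\Ot(k)$, which gives $\Ot(k^3)$ bits. To our knowledge, no later method has gone below this cubic bound. The best lower bound is $k^{2-\varepsilon}$~\cite{DvM}.

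Our starting point is a technique that Jansen and Pieterse~\cite{JP} introduced for constraint satisfaction. If every constraint says that a low-degree polynomial vanishes, then a basis of these polynomials implies all the others. The resulting size is the dimension of the space of polynomials, times the number of bits needed for one constraint.

An example shows how this can help with cuts. We wish to verify that no edge of a dense $n$-vertex graph joins two given sets $L$ and $R$. Suppose that every vertex $q$ has a set $I_q$ of $r$ special neighbors. Suppose also that we know coefficients $c_{q,u,v}$ such that the sets $L$ of interest are supports of vectors $z$ satisfying
\[ z_u=\sum_{v\in I_q}c_{q,u,v}\,z_v\qquad\text{for every vertex $q$ and neighbor $u$ of $q$.} \]
If $I_q$ avoids $L$, then the right side is zero and all neighbors of $q$ avoid $L$. So it suffices to inspect $r$ edges per vertex, provided that we verify the equations. There are two equations per edge, but they have only $n$ unknowns. A basis therefore consists of at most $n$ equations with $r+1$ terms each, and the whole verification has size $O(rn)$. It never accepts a wrong pair $(L,R)$, whatever the coefficients are. Randomness is needed only to make \emph{one} optimal cut pass, and for this, coefficients of logarithmic length suffice.

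\paragraph{Our results} We consider the following problem.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\OCT\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} An undirected graph $G$ and an integer $k$.\\
\textbf{Question:} Is there a set $S$ of at most $k$ vertices such that $G-S$ is bipartite?
\end{minipage}}\medskip

We prove that it has a randomized kernel with $\Ot(k^{8/3})$ vertices and edges (Theorem~\ref{thm:oct}). The kernel never turns a no-instance into a yes-instance. This answers the question whether the cubic bound can be beaten. It does not determine the optimal exponent. Table~\ref{tab} compares the bounds.

The kernel follows from a general result on terminal cuts (Theorem~\ref{thm:cuts}). Its main ingredient is a source of equations as in the example (Theorem~\ref{thm:eq}), which comes from a second basis computation. We assign polynomials of degree two in $2t$ variables to the edges. We then choose at most $t^2$ of them that generate the others over a local ring. The resulting equations hold in those well-connected subgraphs to which the cut is strongly attached. An expander decomposition handles the rest of the graph.

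\begin{table}[t]
\centering
\caption{Bounds for \OCT. The lower bound is for deterministic algorithms and assumes $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.}\label{tab}
\begin{tabular}{lll}
\toprule
Type & Size & Reference\\
\midrule
Deterministic kernel & $O(k^{12})$ vertices and edges & \cite{KK}\\
Randomized compression & $\Ot(k^3)$ bits & \cite{KW14}, with Lemma~\ref{lem:approx}\\
Randomized kernel & $\Ot(k^{8/3})$ bits & Theorem~\ref{thm:oct}\\
Lower bound & not $O(k^{2-\varepsilon})$ bits & \cite{DvM}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Related work} The translation to terminal cuts is due to Reed, Smith and Vetta~\cite{RSV}. Kratsch and Wahlstr\"om~\cite{KW20} combined closest cuts with tensor products of gammoid representations to cover terminal cuts by $O(t^3)$ vertices. Koana and Kumabe~\cite{KK} derandomized this. He, Li and Wahlstr\"om~\cite{HLW} obtained $O(t^2)$ vertices for acyclic digraphs, using two tensor factors and a topological order. Our degree-two polynomials follow their construction, with orders of vanishing in place of the topological order. Expanders have been combined with cut covering before, by Liu~\cite{Liu} and Wahlstr\"om~\cite{W}. These covering results bound the number of vertices, whereas our difficulty lies in the edges.

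\section{Preliminaries}

A \emph{kernel} of size $h(k)$ maps an instance $(G,k)$ in polynomial time to an equivalent instance whose size and parameter are at most $h(k)$. Our randomized kernel always maps no-instances to no-instances. It preserves a yes-instance with probability at least $2/3$. The notation $\Ot$ hides factors polylogarithmic in its argument, and logarithms are binary.

Graphs are simple and undirected. A \emph{separation} is a partition $(L,C,R)$ of the vertices, with empty parts allowed, such that no edge joins $L$ and $R$. Its \emph{sides} are $L$ and $R$, and its \emph{order} is $|C|$. It is an \emph{$(A,B)$-separation} if $A\cap R=\emptyset$ and $B\cap L=\emptyset$. The minimum order of an $(A,B)$-separation is denoted by $\kappa_G(A,B)$. By Menger's theorem it equals the maximum number of vertex-disjoint $A$--$B$ paths, where a path may be a single vertex. A minimum $(A,B)$-separation with $|L|$ as small as possible is \emph{closest}. A set $Y$ is \emph{linked to} $W$ if there are $|Y|$ disjoint paths from $Y$ to $W$. Throughout, $X$ is a set of $t$ \emph{terminals} and $A,B\subseteq X$.

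The next three lemmas are standard; see \cite{KW20,Mason}.

\begin{lemma}\label{lem:closest}
If $(L,C,R)$ is a closest $(A,B)$-separation, then $C$ is linked to $B$, and $C\cup\{u\}$ is linked to $A$ for every $u\in L$.
\end{lemma}
\begin{proof}
The first part follows from Menger's theorem. If the second fails, a set $C'$ with $|C'|\le|C|$ meets all paths from $A$ to $C\cup\{u\}$. Let $L'$ be the set of vertices reachable from $A\setminus C'$ in $G-C'$. It avoids $C\cup\{u\}$, so $L'\subseteq L\setminus\{u\}$. Then $L'$ and $C'$ define a minimum $(A,B)$-separation with a smaller left side.
\end{proof}

\begin{lemma}\label{lem:uncross}
Let $(L_0,S,R_0)$ be a minimum $(X,W)$-separation, and let $(L,C,R)$ be an $(A,B)$-separation with $W\cap L=\emptyset$.
\begin{enumerate}
\item The sides $L\cap L_0$ and $R\cup R_0$ define an $(A,B)$-separation of order at most $|C|$.
\item If $(L,C,R)$ is minimum and $|L_0|$ is as large as possible, then $L\subseteq L_0$.
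\end{enumerate}
\end{lemma}
\begin{proof}
The sides $L\cap L_0$ and $R\cup R_0$ define an $(A,B)$-separation. The sides $L\cup L_0$ and $R\cap R_0$ define an $(X,W)$-separation. Their orders add up to $|C|+|S|$, and the second order is at least $|S|$. This proves the first part. In the second part both new separations must be minimum, so $L\cup L_0=L_0$.
\end{proof}

The \emph{generic matrix} $M$ of an $n$-vertex graph has rows and columns indexed by the vertex set $V$. It has ones on the diagonal, a separate indeterminate for each ordered pair of adjacent vertices, and zeros elsewhere. Its principal minors are nonzero polynomials, since they have constant term one.

\begin{lemma}\label{lem:link}
If $Y$ is linked to $W$, then some minor of $M$ is a nonzero polynomial with the following property. Under any substitution that keeps this minor nonzero, every assignment of values to $Y$ extends to a vector $f$ such that $Mf$ is supported in $W$.
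\end{lemma}
\begin{proof}
Direct the paths towards $Y$, and let $W'\subseteq W$ be their first vertices. Consider $M[V\setminus W',V\setminus Y]$. Match the row of a path vertex with the column of its predecessor, and match every other row with its own column. This is a perfect matching. Different perfect matchings give different monomials, so the determinant is a nonzero polynomial. When the submatrix is invertible, the equations $(Mf)_v=0$ for $v\notin W'$ can be solved for the values outside $Y$.
\end{proof}

We use the following Chernoff bound~\cite[Theorem 1.1]{DP}. A sum of independent $[0,1]$-valued variables with mean $m$ exceeds $r\ge 6m$ with probability at most $2^{-r}$. It falls below $m/2$ with probability at most $e^{-m/8}$.

For a subgraph $H$, let $\vol_H(U)$ be the sum of the $H$-degrees of the vertices in $U\cap V(H)$, and let $\vol(H)=2|E(H)|$. A \emph{lazy} step stays in place with probability $1/2$ and otherwise moves to a random neighbor. We need the usual expander decomposition (cf.~\cite{KVV}) in the following form.

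\begin{lemma}\label{lem:decomp}
Given an $n$-vertex graph and an integer $\lambda\ge1$, one can in polynomial time partition the edges into $O(\lambda n\log n)$ \emph{leftover} edges and subgraphs called \emph{clusters}. The clusters form $O(\log n)$ \emph{layers}, and the clusters of a layer are vertex-disjoint. For an integer $\omega=\Theta(\log^3 n)$ that depends only on $n$, every cluster $H$ has these properties.
\begin{enumerate}
\item Its minimum degree is at least $\lambda$.
\item Every $U\subseteq V(H)$ with $\vol_H(U)\le\vol(H)/2$ is left by at least $\vol_H(U)/\omega$ edges of $H$.
\item After $\omega$ lazy steps from any vertex, the distribution is within total variation distance $1/10$ of $\deg_H(\cdot)/\vol(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\varphi=1/(8\log n)$. By the algorithmic form of Cheeger's inequality, one can either find a set $U$ of at most half the volume that is left by fewer than $\varphi\vol(U)$ edges, or conclude that the spectral gap is $\Omega(\varphi^2)$. The latter implies properties 2 and 3~\cite[Chapters 1 and 2]{Chung}.

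To form a layer from $m$ edges, start with one piece. If a piece has a vertex of degree below $\lambda$, delete that vertex and declare its edges leftover. Otherwise either split the piece along a set $U$ as above, postponing the edges that leave $U$, or declare the piece a cluster. A vertex lies in $U$ at most $2\log n$ times, since the volume of its piece halves each time. So at most $\varphi\cdot2m\cdot2\log n=m/2$ edges are postponed, and at most $\lambda n$ become leftover. Repeat with the postponed edges.
\end{proof}

\section{Low-degree polynomials for separations}

\subsection{Bases over a local ring}

Let $\F$ be a prime field and let $\xi$ be an indeterminate. Let $\Lambda\subseteq\F(\xi)$ be the ring of rational functions without a pole at $0$. Evaluation at $0$ is a ring homomorphism $\Lambda\to\F$. The following lemma uses the pivoting rule that Jansen and Pieterse~\cite{JP} apply to composite moduli, with $\xi$ in the role of a prime.

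\begin{lemma}\label{lem:basis}
From a list of vectors in $\F(\xi)^d$ one can select in polynomial time at most $d$ vectors, and express every vector of the list as a $\Lambda$-linear combination of them.
\end{lemma}
\begin{proof}
Run Gaussian elimination. In each coordinate that is not yet zero throughout, choose as pivot an entry whose order of vanishing at $0$ is minimum. All multipliers then lie in $\Lambda$. Each pivot vector equals an original vector minus a $\Lambda$-combination of earlier pivot vectors, and all other vectors reduce to zero. Select the originals of the pivot vectors. Intermediate entries are quotients of minors, so their degrees stay polynomial. The selected vectors are independent, and the coefficients follow from Cramer's rule.
\end{proof}

\subsection{Linear equations for closest separations}

We can now produce the equations promised in the introduction.

\begin{theorem}\label{thm:eq}
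There is a randomized polynomial-time algorithm for the following task. The input is an $n$-vertex graph $G$ with $t$ terminals, a partition $\mathcal P$ of its vertex set $V$, disjoint sets $D_1,\dots,D_g\subseteq V$, and a set $N_q\subseteq N(q)$ for each $q\in\bigcup_jD_j$. The output is a prime field $\F$ of size $O(n^4)$ and, for each such $q$, a set $I_q\subseteq N_q$ and a system
\[ \mathcal E_q:\qquad z_u=\sum_{v\in I_q}c_{q,u,v}\,z_v\quad(u\in N_q) \]
over $\F$. The output has these properties.
\begin{enumerate}
\item $\sum_{q\in D_j}|I_q|\le t^2$ for every $j$.
\item Fix a closest $(A,B)$-separation $(L,C,R)$. With probability at least $1-n^{-2}$ there is $z\in\F^V$ with support exactly $L$ such that the following holds for all $j$ and all $K\in\mathcal P$. If $(D_j\cap K)\setminus R$ is linked to $C\cap K$ in $G[K]$, then $z$ satisfies $\mathcal E_q$ for every $q\in D_j\cap K$.
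\end{enumerate}
\end{theorem}
\begin{proof}
Choose $\F$ with $7n^4\le|\F|\le14n^4$. Obtain two matrices from the generic matrix of $G$ by independent, uniformly random substitutions from $\F$. Call the first $M$. In the second, multiply by $\xi$ all entries that join different parts of $\mathcal P$, and call the result $M'(\xi)$. If $M$ or $M'(0)$ is singular, output $I_q=\emptyset$ for all $q$.

Let $a,b$ be vectors of variables indexed by $X$, extended by zeros to $V$. For $q\in\bigcup_jD_j$ and $u\in N_q$, define the degree-two polynomial
\[ Q_{u,q}(a,b)=(M^{-1}a)_u\cdot(M'(\xi)^{-1}b)_q . \]
It is bilinear, so it has $t^2$ coefficients in $\F(\xi)$. For each $j$, apply Lemma~\ref{lem:basis} to the polynomials with $q\in D_j$. Let $I_q$ consist of those $v$ for which $Q_{v,q}$ is selected. This gives property 1. For $q\in D_j$ and $u\in N_q$ we obtain an identity
\begin{equation}\label{eq:rel}
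Q_{u,q}=\sum_{q'\in D_j}\ \sum_{v\in I_{q'}}\gamma_{v,q'}\,Q_{v,q'},\qquad\gamma_{v,q'}\in\Lambda .
\end{equation}
Set $c_{q,u,v}=\gamma_{v,q}(0)$. The terms with $q'\ne q$ are discarded.

To prove property 2, we require the following determinants to be nonzero:
\begin{itemize}
\item those of $M$, $M[R,R]$, $M'(0)$ and $M'(0)[L,L]$;
\item for each $u\in L$, the minor of $M$ that Lemma~\ref{lem:link} gives for linking $C\cup\{u\}$ to $A$;
\item the minor of $M'(1)$ for linking $C$ to $B$;
\item for each pair $(j,K)$ with $D_j\cap K\neq\emptyset$ that meets the hypothesis, the minor of $M'(0)[K\setminus R,K\setminus R]$ for linking $(D_j\cap K)\setminus R$ to $C\cap K$ in $G[K\setminus R]$.
\end{itemize}
The linkages in the second and third items exist by Lemma~\ref{lem:closest}. Those in the last item are obtained by stopping each path at its first vertex in $C$. These are at most $2n+5$ nonzero polynomials of degree at most $n$ in the random entries. By the Schwartz--Zippel lemma, all are nonzero with probability at least $1-n^{-2}$. Assume this from now on.

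\begin{claim}\label{cl:z}
There is $z\in\F^V$ with support $L$ such that $Mz$ is supported in $A$.
\end{claim}
\begin{proof}
Consider the space of vectors $z$ that vanish on $C$ and for which $Mz$ is supported in $A$. Since $A\cap R=\emptyset$ and no edge joins $L$ and $R$, each of them satisfies $M[R,R]z_R=0$, and so vanishes on $R$. For every $u\in L$, some vector of the space is nonzero at $u$. As $|\F|>n$, the space is not a union of $n$ proper subspaces. Hence one vector is nonzero on all of $L$.
\end{proof}

Fix $(j,K)$ meeting the hypothesis, and $q\in D_j\cap K$. If $q\in R$, then $z$ vanishes on $N(q)$ and satisfies $\mathcal E_q$. So assume $q\notin R$.

\begin{claim}\label{cl:y}
There is $y\in\F(\xi)^V$ such that $M'(\xi)y$ is supported in $B$ and, for all $q'\in D_j\setminus R$, we have $y_{q'}\in\Lambda$, with $y_{q'}(0)=1$ if $q'=q$ and $y_{q'}(0)=0$ otherwise.
\end{claim}
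\begin{proof}
The last kind of minor yields a vector $f$ on $K\setminus R$ that is $1$ at $q$, is $0$ on the rest of $(D_j\cap K)\setminus R$, and satisfies the rows of $M'(0)f=0$ indexed by $K\cap L$. Extend $f$ by zeros to $L\cup C$. The matrix $M'(0)$ has no entries between different parts, so
\[ M'(0)[L,L]\,f_L=-M'(0)[L,C]\,f_C. \]
The minor for linking $C$ to $B$ is nonzero at $\xi=1$, hence nonzero in $\F(\xi)$. So there is $y$ with $y_C=f_C$ such that $M'(\xi)y$ is supported in $B$. Since $B\cap L=\emptyset$,
\[ M'(\xi)[L,L]\,y_L=-M'(\xi)[L,C]\,f_C . \]
The matrix on the left is invertible over $\Lambda$, because it is invertible at $0$. Thus $y_L$ has entries in $\Lambda$, and comparing the two displays gives $y_L(0)=f_L$.
\end{proof}

Substitute $a=Mz$ and $b=M'(\xi)y$. Every $Q_{v,q'}$ in \eqref{eq:rel} becomes $z_vy_{q'}$. If $q'\in R$, then its neighbor $v$ lies outside $L$, so this product is exactly zero. If $q'\notin R$, the product lies in $\Lambda$, and its value at $0$ is $z_v$ for $q'=q$ and zero otherwise. Evaluating \eqref{eq:rel} at $\xi=0$ therefore gives $z_u=\sum_{v\in I_q}c_{q,u,v}z_v$.
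\end{proof}

\section{Kernel upper bounds}

\subsection{Reducing the number of vertices and the degree}

We first pass to a graph with $O(t^3)$ edges. The rest of the section is about not storing them.

\begin{lemma}\label{lem:pre}
From $(G,X)$ one can compute in randomized polynomial time a graph $G'$ that contains $X$, has at most $t^2+t$ vertices, and has maximum degree at most $t$. Always $\kappa_{G'}(A,B)\ge\kappa_G(A,B)$ for all $A,B$. For each fixed pair $A,B$, equality holds with probability at least $1-t^{-2}$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:eq} with the partition into singletons, $D_1=V$ and $N_q=N(q)$. Let $Z=X\cup\{q: I_q\ne\emptyset\}$, so that $|Z|\le t^2+t$. Form a graph on $Z$ by joining two vertices whenever $G$ has a path between them with no inner vertex in $Z$. The neighborhood of a component of $G-Z$ becomes a clique. So every separation of the new graph extends to a separation of $G$ of the same order.

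Fix a closest $(A,B)$-separation $(L,C,R)$ of $G$ and assume the event in Theorem~\ref{thm:eq}. Then $z$ satisfies $\mathcal E_q$ for all $q\in C$. A vertex $q\in C\setminus X$ has a neighbor $u\in L$, since otherwise it could be moved to $R$. As $z_u\ne0$, we get $I_q\neq\emptyset$. Thus $C\subseteq Z$, and the separation restricts to the new graph.

Next treat the vertices $v$ one at a time, writing $G$ for the current graph. Let $J$ be a largest subset of $N(v)$ that is linked to $X\setminus\{v\}$ in $G-v$. Delete the edges from $v$ to $N(v)\setminus J$. This leaves $v$ with degree at most $t$. We show that no value $\kappa(A,B)$ decreases.

Let $(L,C,R)$ be an $(A,B)$-separation after the deletion. If $v\in C$, it was a separation before. Otherwise assume by symmetry that $v\in R$, so that $J\cap L=\emptyset$. Take a minimum $(X\setminus\{v\},N(v))$-separation $(L_0,S,R_0)$ of $G-v$. Its order is $|J|$, so it is also a minimum $(X\setminus\{v\},J)$-separation. Lemma~\ref{lem:uncross} gives an $(A,B\setminus\{v\})$-separation of $G-v$ of order at most $|C|$ whose left side lies in $L_0$. Since $L_0\cap N(v)=\emptyset$, adding $v$ to the right side gives an $(A,B)$-separation of $G$.
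\end{proof}

\subsection{Random walks in clusters}

By adding isolated terminals, we may assume that $t$ exceeds any fixed constant. In this subsection and the next, $G$ has $n$ vertices with $t\le n\le 2t^2$, and its maximum degree is at most $t$. We use Lemma~\ref{lem:decomp} with $\lambda=\lceil t^{2/3}\rceil$, and put
\[ s=\omega^3t/\lambda,\qquad \sigma=\omega^5t^2/\lambda . \]
A cluster $H$ is \emph{small} if $\vol(H)\le\omega^2t^2$, and \emph{large} otherwise.

The \emph{walk from $y$} in a cluster $H$ makes one step to a random neighbor, followed by $\omega$ lazy steps. Let $h(y,v)$ be the expected number of these $\omega+1$ steps that end at $v$. By reversibility,
\begin{equation}\label{eq:rev}
\deg_H(y)\,h(y,v)=\deg_H(v)\,h(v,y).
\end{equation}

\begin{lemma}\label{lem:giant}
Let $H$ be a cluster and let $S$ be a vertex set.
\begin{enumerate}
\item If $|S|<\lambda/\omega$, then $H-S$ is connected.
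\item If $\vol_H(S)\le\vol(H)/(20\omega)$, then $H-S$ has a \emph{giant} component, outside which $H$ has volume at most $2\omega\vol_H(S)$. The walk from any vertex ends in it with probability at least $4/5$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $H-S$ is disconnected, some component $U$ has at most half the volume. It is left by at most $|U||S|\le\vol_H(U)|S|/\lambda$ edges, so $|S|\ge\lambda/\omega$.

For the second part, a union $U$ of components with $\vol_H(U)\le\vol(H)/2$ satisfies $\vol_H(U)\le\omega\vol_H(S)\le\vol(H)/20$. If no component had more than half the volume, some union would have volume between $\vol(H)/4$ and $\vol(H)/2$, a contradiction. So one component has more than half. The volume outside it is at most $(\omega+1)\vol_H(S)\le 2\omega\vol_H(S)\le\vol(H)/10$. The last statement follows from property 3 of Lemma~\ref{lem:decomp}.
\end{proof}

\begin{lemma}\label{lem:load}
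Let $Y$ contain each vertex $y$ of a cluster $H$ independently, with probability at most $\theta\deg_H(y)$. With probability at least $1-t^{-10}$, every $v\in V(H)$ satisfies
\[ \sum_{y\in Y}h(y,v)\le7\omega\max\{\theta t,\ \omega/\lambda\}. \]
\end{lemma}
\begin{proof}
Let $\pi_i^y(v)$ be the probability that step $i$ of the walk from $y$ ends at $v$. A step to a random neighbor reaches a given vertex with probability at most $1/\lambda$. By induction, $\pi_i^y(v)\le1/\lambda$ for all $i\ge1$. Also $\sum_y\deg_H(y)\pi_i^y(v)=\deg_H(v)\le t$. Hence $\lambda\sum_{y\in Y}\pi_i^y(v)$ is a sum of independent $[0,1]$-valued variables with mean at most $\lambda\theta t$. It exceeds $6\max\{\lambda\theta t,\omega\}$ with probability at most $2^{-6\omega}$. Take a union bound over $v$ and $i$, and sum over $i$.
\end{proof}

\subsection{Terminal cuts}

A \emph{test} is a Boolean circuit whose input is a partition $(L,C,R)$ of the vertices, together with auxiliary bits. It \emph{accepts} the partition if some choice of these bits makes it output $1$. It is \emph{sound} for a set of edges if it accepts only partitions in which none of these edges joins $L$ and $R$. One edge can be checked directly with $O(1)$ gates. Call a set $T$ \emph{one-sided} if it avoids $L$ or avoids $R$. Checking this takes $O(|T|)$ gates, and is sound for all edges inside $T$.

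\begin{lemma}\label{lem:layer}
Given a layer, one can construct in randomized polynomial time a sound test for the edges of each of its clusters, with $\Ot(t^{8/3})$ gates in total. For each fixed closest $(A,B)$-separation $(L,C,R)$, the following holds with probability at least $1-2t^{-2}$.
\begin{enumerate}
\item The test of every small cluster accepts.
\item If the test of a large cluster $H$ does not accept, then $H-C$ has a connected subgraph outside which $H$ has volume at most $12\vol(H)/(\omega s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each power of two $d\le t$, create $\lceil\sigma/d\rceil$ empty sets called \emph{blocks}. Put every vertex whose degree in its cluster lies in $[d,2d)$ into one of these blocks, independently and uniformly at random. Apply Theorem~\ref{thm:eq} with the blocks as the sets $D_j$. The partition $\mathcal P$ consists of the vertex sets of the clusters and of singletons. We take $N_q=N_H(q)$, where $H$ is the cluster of $q$.

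Call $q$ \emph{cheap} if $|I_q|\le\lambda$, and \emph{expensive} otherwise. Consider a cluster $H$ with vertex set $K$. The systems $\mathcal E_q$ of its cheap vertices are homogeneous and have $|K|$ unknowns. Select a basis among their equations. It has at most $|K|$ equations with at most $\lambda+1$ terms each. The test for $H$ accepts if $K$ is one-sided, or if both of the following hold:
\begin{itemize}
\item[(a)] $L\cap K$ is the support of a solution $z\in\F^K$ of the basis, which is given by the auxiliary bits;
\item[(b)] no edge of $H$ at an expensive vertex joins $L$ and $R$, and neither does any edge $qv$ with $q$ cheap and $v\in I_q$.
\end{itemize}

\begin{claim}
The tests are sound and have $\Ot(t^{8/3})$ gates in total.
\end{claim}
\begin{proof}
Suppose that an accepted partition has an edge $uq$ of $H$ with $u\in L$ and $q\in R$. Then (a) and (b) hold. By (b), the vertex $q$ is cheap and $I_q$ avoids $L$, so $z$ vanishes on $I_q$. The basis implies $\mathcal E_q$, which gives $z_u=0$. This contradicts (a).

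A field operation takes a polylogarithmic number of gates. The bases and the cheap vertices thus contribute $\Ot(\lambda n)=\Ot(t^{8/3})$ gates. Each block has at most $t^2/\lambda$ expensive vertices. So the number of edges at expensive vertices is at most
\[ \sum_d\lceil\sigma/d\rceil\cdot\frac{t^2}{\lambda}\cdot2d=\Ot(t^4/\lambda^2)=\Ot(t^{8/3}).\qedhere \]
\end{proof}

A vertex $y$ of a cluster $H$ lies in a given block with probability at most $\deg_H(y)/\sigma$. Apply the Chernoff bound and Lemma~\ref{lem:load} with $\theta=1/\sigma$. There are at most $t^4$ pairs of a block $D$ and a cluster $H$. With probability at least $1-t^{-2}$, all of them satisfy
\begin{equation}\label{eq:block}
|D\cap V(H)|\le6\max\{\vol(H)/\sigma,\ \omega\},\qquad
\sum_{y\in D\cap V(H)}h(y,v)\le\frac1{10}\quad\text{for all }v\in V(H).
\end{equation}
Assume this, as well as the event in Theorem~\ref{thm:eq}.

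Fix a cluster $H$ with vertex set $K$. Condition (b) holds for every separation. If $(D\cap K)\setminus R$ is linked to $C\cap K$ in $H$ for every block $D$, then Theorem~\ref{thm:eq} gives (a), and the test accepts. Otherwise there is a block $D$ such that $Y=(D\cap K)\setminus R$ is not linked to $C\cap K$ in $H$. By Menger's theorem, a set $S\subseteq K$ with $|S|<|Y|$ meets all paths in $H$ from $Y$ to $C\cap K$.

Suppose that $H$ is small. Then \eqref{eq:block} gives $|S|<6\max\{\lambda/\omega^3,\omega\}\le\lambda/\omega$. So $H-S$ is connected, and it contains a vertex of $Y$. Therefore $C\cap K\subseteq S$. By Lemma~\ref{lem:giant} again, $H-C$ is connected. Hence $K$ is one-sided and the test accepts.

Suppose that $H$ is large. Then $\vol(H)/\sigma\ge\omega$, and \eqref{eq:block} gives
\[ \vol_H(S)\le t|Y|\le 6t\vol(H)/\sigma=6\vol(H)/(\omega^2s). \]
So $H-S$ has a giant component, and the volume outside it is at most $12\vol(H)/(\omega s)$.

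\begin{claim}
The giant component contains a vertex of $Y$.
\end{claim}
\begin{proof}
If not, the walk from each $y\in Y\setminus S$ visits $S$ with probability at least $4/5$. Degrees in $Y$ differ by a factor of at most two. So \eqref{eq:rev} and \eqref{eq:block} give $\sum_{v\in Y}h(y,v)\le1/5$ for $y\in Y$. Counting the visits to $S\cap Y$ and to $S\setminus Y$ separately,
\[ \tfrac45|Y\setminus S|\le\sum_{y\in Y\setminus S}\ \sum_{v\in S}h(y,v)\le\tfrac15|Y\setminus S|+\tfrac1{10}|S\setminus Y| . \]
Thus $|S\setminus Y|\ge|Y\setminus S|$, which contradicts $|S|<|Y|$.
\end{proof}

Since $S$ separates $Y$ from $C\cap K$, the giant component avoids $C$. It is the required subgraph.
\end{proof}

It remains to handle large clusters that lie almost entirely on one side. A small random sample of such a cluster is likely to lie on that side. A flow computation from the terminals then locates a one-sided set containing most of the cluster.

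\begin{theorem}\label{thm:cuts}
There is a randomized polynomial-time algorithm that, given a graph $G$ and a set $X$ of $t$ terminals, outputs a Boolean circuit $\Gamma$ with $\Ot(t^{8/3})$ gates. Its inputs are sets $A,B\subseteq X$, an integer $0\le\ell\le t$, and auxiliary bits.
\begin{enumerate}
\item For all random choices, if $\Gamma$ outputs $1$ on $A,B,\ell$ and some auxiliary bits, then $\kappa_G(A,B)\le\ell$.
\item For each fixed $A,B,\ell$ with $\kappa_G(A,B)\le\ell$, with probability at least $2/3$ there are auxiliary bits on which $\Gamma$ outputs $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Replace $G$ by the graph of Lemma~\ref{lem:pre}, and decompose it by Lemma~\ref{lem:decomp}. The volumes of the clusters add up to at most $nt\le 2t^3$, so at most $t$ clusters are large. For each large cluster $H$ and each $i=1,\dots,\lceil\log t\rceil$, perform the following \emph{trial} independently.
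\begin{enumerate}
\item Form a sample $Y$ by taking each $y\in V(H)$ with probability $s\deg_H(y)/\vol(H)$. Let $W$ be the set of vertices that have an $H$-neighbor in $Y$.
\item Compute by maximum flow a minimum $(X,W)$-separation $(L_0,S,R_0)$ of $G$ with $|L_0|$ as large as possible. Put $T_{H,i}=V(H)\setminus L_0$.
\item The \emph{residue} consists of the edges of $H$ with an endpoint outside $T_{H,i}$. Retain the trial if the residue has at most $2\omega t^2$ edges.
\end{enumerate}

For each layer and each $i$, apply Lemma~\ref{lem:decomp} to the graph on $V(G)$ formed by the retained $i$-th residues of that layer. These residues are vertex-disjoint and clusters are connected. So each new cluster lies in one residue, has volume at most $4\omega t^2$, and is small. In total there are $O(\log^3t)$ old and new layers. Apply Lemma~\ref{lem:layer} to each of them.

The auxiliary bits of $\Gamma$ describe a partition $(L,C,R)$ and the auxiliary bits of all tests. The circuit checks that:
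\begin{itemize}
\item $A\cap R=\emptyset$, $B\cap L=\emptyset$ and $|C|\le\ell$;
\item no leftover edge of any of the decompositions joins $L$ and $R$;
\item the test of every small cluster, old or new, outputs $1$;
\item for every large cluster $H$, its test outputs $1$ or $T_{H,i}$ is one-sided for some retained trial $i$.
\end{itemize}
This takes $\Ot(t^{8/3})$ gates. Every edge of a retained residue is a leftover edge or lies in a new cluster. All other edges of that large cluster lie inside $T_{H,i}$. Hence an accepted partition is an $(A,B)$-separation, and Lemma~\ref{lem:pre} gives property 1.

\begin{claim}\label{cl:retain}
Each trial is retained with probability at least $1-2t^{-10}$.
\end{claim}
\begin{proof}
The sample has expected size $s$, so $|Y|\ge s/2$ except with probability $e^{-s/8}\le t^{-10}$. Apply Lemma~\ref{lem:load} with $\theta=s/\vol(H)\le\omega/(\lambda t)$. Except with probability $t^{-10}$, we get $\sum_{y\in Y}h(y,v)\le7\omega^2/\lambda$ for all $v$.

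Since $|S|\le t$, we have $\vol_H(S)\le t^2\le\vol(H)/(20\omega)$. So $H-S$ has a giant component. Suppose it avoids $W$. The first step of a walk from $Y$ ends in $W$, so each such walk visits $S$ with probability at least $4/5$. Then
\[ \tfrac45\cdot\tfrac s2\le t\cdot7\omega^2/\lambda=7s/\omega, \]
which is false for large $t$. Thus the giant component meets $W\setminus S\subseteq R_0$, and so it lies in $R_0$. The residue therefore has at most $2\omega\vol_H(S)\le2\omega t^2$ edges.
\end{proof}

For property 2, fix a closest $(A,B)$-separation $(L,C,R)$ of the reduced graph. Assume the events of Lemmas~\ref{lem:pre} and~\ref{lem:layer}, and that all trials are retained. Only the last check can then fail.

Let $H$ be a large cluster whose test does not accept, and take the connected subgraph of $H-C$ from Lemma~\ref{lem:layer}. It lies in one side; by the symmetry of Lemma~\ref{lem:uncross} in $A$ and $B$, we may assume that this side is $R$. The subgraph does not depend on the samples, and the expected number of sampled vertices outside it is at most $12/\omega$. So, except with probability $(12/\omega)^{\lceil\log t\rceil}\le t^{-3}$, some trial $i$ has $Y\subseteq R$. In that trial $W\cap L=\emptyset$. Lemma~\ref{lem:uncross} gives $L\subseteq L_0$, so $T_{H,i}$ is one-sided.

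The failure probabilities add up to $\Ot(t^{-2})$, which is below $1/3$ for large $t$.
\end{proof}

\subsection{Odd Cycle Transversal}

We need an approximate solution of nearly linear size. We use the following result of Garg, Vazirani and Yannakakis~\cite{GVY96,GVY04}. Given a graph and $p$ pairs of vertices, one can find in polynomial time a vertex set that meets every path joining a pair, and whose size is within a factor $O(\log(p+2))$ of the minimum. Vertices of the pairs may be deleted; this variant is obtained by attaching pendant terminals.

\begin{lemma}\label{lem:approx}
Given $(G,k)$ with $k\ge 2$, one can in polynomial time either conclude that it is a no-instance or find an odd cycle transversal of size $O(k\log k)$.
\end{lemma}
\begin{proof}
Let $U$ be an odd cycle transversal, initially $V(G)$. Consider the graph on $V(G)\times\{0,1\}$ with edges $\{(u,i),(v,1-i)\}$ for $uv\in E(G)$, and the pairs $\{(x,0),(x,1)\}$ for $x\in U$. A transversal of size $k$ gives a set of $2k$ vertices that separates all pairs. Conversely, every separating set projects to a transversal, because each odd cycle passes through $U$ and lifts to a walk joining a pair. So we can reject, or find a transversal of size $O(k\log(|U|+2))$. Repeat as long as the size decreases. At the end $|U|=O(k\log(|U|+2))$, which gives $|U|=O(k\log k)$.
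\end{proof}

\begin{theorem}\label{thm:oct}
\OCT{} has a randomized kernel with $\Ot(k^{8/3})$ vertices and edges, which can be encoded in $\Ot(k^{8/3})$ bits.
\end{theorem}
\begin{proof}
Instances with $k\le1$ are solved directly. Otherwise take a transversal $U$ from Lemma~\ref{lem:approx}. We may assume $|U|>k$. We follow the construction of~\cite{RSV}. Fix a proper coloring $\chi$ of $G-U$ with colors $0$ and $1$. Obtain $G^*$ from $G-U$ by adding terminals $x_0,x_1$ for each $x\in U$. Join $x_i$ to the neighbors $v\notin U$ of $x$ with $\chi(v)\ne i$. Setting $\chi(x_i)=i$ extends $\chi$ to a proper coloring of $G^*$. There are $t=2|U|$ terminals.

A \emph{guess} consists of a set $U_0\subseteq U$ and a proper $2$-coloring $\psi$ of $G[U\setminus U_0]$. It defines terminal sets $A$ and $B$ as follows. For $x\in U_0$, both copies belong to both sets. For $x\in U\setminus U_0$, the copy $x_{\psi(x)}$ belongs to $A$ and the other copy belongs to $B$.

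\begin{claim}
$(G,k)$ is a yes-instance if and only if some guess satisfies $\kappa_{G^*}(A,B)\le k+|U_0|$.
\end{claim}
\begin{proof}
Let $S$ be a transversal with $|S|\le k$, and let $\psi$ properly color $G-S$. Take $U_0=S\cap U$. Let $C$ consist of $S\setminus U$ and both copies of each vertex of $U_0$, so that $|C|\le k+|U_0|$. Giving both copies of $x$ the color $\psi(x)$ yields a proper coloring of $G^*-C$. Let $L$ be the set where it agrees with $\chi$, and $R$ the set where it differs. Then $(L,C,R)$ is an $(A,B)$-separation.

Conversely, let $(L,C,R)$ be an $(A,B)$-separation of order at most $k+|U_0|$. The set $C$ contains both copies of each vertex of $U_0$. So the set $S$ of vertices of $G$ represented in $C$ has size at most $k$. Color $L$ by $\chi$ and $R$ by $1-\chi$. This is a proper coloring of $G^*-C$, in which both copies of each $x\in U\setminus S$ get color $\psi(x)$. Since $\psi$ is proper on $G[U\setminus U_0]$, we obtain a proper coloring of $G-S$.
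\end{proof}

Apply Theorem~\ref{thm:cuts} to $G^*$. Add $O(t^2)$ gates that read a guess, verify it, and pass $A$, $B$ and $\ell=k+|U_0|\le t$ to $\Gamma$. For a no-instance the resulting circuit is never satisfiable. For a yes-instance, fix one successful guess. The circuit is then satisfiable with probability at least $2/3$.

The circuit has $m=\Ot(k^{8/3})$ gates. The textbook reductions through \textsc{3-sat} turn it into an equivalent \textsc{Vertex Cover} instance with $O(m)$ vertices and edges. Finally, add for each edge a new vertex adjacent to its two endpoints. Deleting a vertex cover from this graph leaves a forest. Conversely, an odd cycle transversal hits all the new triangles, and so yields a vertex cover that is no larger. We obtain an equivalent instance of \OCT{} with $O(m)$ vertices and edges, and with parameter $O(m)$.
\end{proof}

\section{Conclusion}

We have shown that \OCT{} can be compressed below the cubic size of its matroid encoding. The saving comes from replacing edges by linear equations that can only err by excluding a valid cut. Taking the disjunction of $r$ independent circuits lowers the error probability to $3^{-r}$, at the cost of a factor $r$ in size. The bound also transfers along parameter-preserving reductions. For example, Sheng, Bai and Xiao~\cite{SBX} reduce \textsc{Interval Completion} to \OCT{} without changing $k$. That problem therefore has a randomized compression to $\Ot(k^{8/3})$ bits as well.

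The gap between the exponents $2$ and $8/3$ remains open. Our loss arises in Lemma~\ref{lem:layer}, where each block is allowed its own $t^2$ basis polynomials. Sharing them between blocks is a natural next step.

Our kernel is randomized, and it may increase the parameter. We do not know whether either feature can be avoided at subcubic size. We also do not know whether \emph{all} cut values between $t$ terminals can be stored correctly at once in $O(t^{3-\varepsilon})$ bits, or whether Theorem~\ref{thm:cuts} extends to directed graphs.

\end{document}
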